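\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\A{{\mathbb A}}\def\C{{\mathbb C}}\def\E{{\mathbb E}}\def\F{{\mathbb F}}
\def\K{{\mathbb K}}\def\R{{\mathbb R}}\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}
\def\w{{\sf w}}\def\Qi{\Q(\sqrt{-1})}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\sg}{sg}

\title[Near central values of even symmetric power $L$-functions]
{Algebraicity of the near central values of all even symmetric power
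$L$-functions for Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Pi$ be a non-CM cohomological cuspidal automorphic representation of
$\GL_2$ over a totally real field, with all weights at least $3$. For every
$n\geq1$ we determine the near central value of the $2n$-th symmetric power
$L$-function of $\Pi$, which is non-critical for even $n$. The formula is Galois
equivariant. It involves an explicit power of $\pi$, the periods of $\Pi$, and
the top degree Whittaker periods of $\Sym^n\Pi$ and $\Sym^{n-1}\Pi$. The case
$n=2$ is a theorem of S.-Y.~Chen, and in that case we also remove the
restriction on the weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a totally real field $\F$, of degree $d$ and discriminant $D_\F$. Consider a
non-CM cohomological cuspidal automorphic representation $\Pi$ of
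$\GL_2(\A_\F)$, with central character $\omega$. Its components at the real
places are twists of discrete series,
\[
\Pi_v=D_{\kappa_v}\otimes|\ |^{\w/2},\qquad \kappa_v\geq2,\quad \kappa_v-\w\in2\Z .
\]
As in \cite{Ch1}, $\Vert f_\Pi\Vert$ is the Petersson norm of the normalized
newform for the Tamagawa measure, and $G(\omega)$ is the Gauss sum. We put
$\mathcal G(\omega)=(\sqrt{-1})^{d\w}G(\omega)$. By Newton--Thorne \cite{NT},
each lift $\Pi_n=\Sym^n\Pi$ is a cohomological cuspidal automorphic
representation of $\GL_{n+1}(\A_\F)$. We are interested in the values
\[
L^{(\infty)}(1,\Pi,\Sym^{2n}\otimes\omega^{-n}),
\]
where the superscript means that the archimedean factors are left out. They are
non-critical exactly when $n$ is even. For $n=2$ and $\min_v\kappa_v\geq3$, Chen
\cite[Theorem 1.1]{Ch1} expressed the value through $\Vert f_\Pi\Vert$ and the
top degree Whittaker period of $\Pi_2$. Here we treat all $n$.

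In \S\,\ref{S:periods} we normalize the bottom and top degree Whittaker periods
$p^b(\Sigma,\varepsilon)$ and $p^t(\Sigma,\varepsilon)$ in every rank, using
Jacquet integrals of the classical Whittaker functions on $\GL_2(\R)$. Here
$\varepsilon$ is a sign. In rank $2$ the two periods coincide and are written
$p(\Sigma,\varepsilon)$. Put $\Omega_0(\Pi)=1$ and, for $r\geq1$,
\begin{equation}\label{E:Omega}
\Omega_{2r}(\Pi)=\frac{p^t(\Pi_{2r},+)}{\mathcal G(\omega)^{r^2(2r+1)}},\qquad
\Omega_{2r-1}(\Pi)=\frac{|D_\F|^{(r-1)/2}\cdot p^t(\Pi_{2r-1},+)}
{\mathcal G(\omega)^{2r^2(r-1)}\cdot p(\Pi,+)^r}.
\end{equation}
In particular $\Omega_1(\Pi)=1$.

\begin{thm}\label{T:main}
Assume that $\kappa_v\geq3$ for all $v\mid\infty$. Let $n\geq1$ and
$r=\lceil n/2\rceil$, and set
\[
A_n(\Pi)=\frac{L^{(\infty)}(1,\Pi,\Sym^{2n}\otimes\omega^{-n})}
{\pi^{\,dr(r+2)+\binom{n+1}{2}\sum_{v\mid\infty}(\kappa_v-1)}\cdot
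\Vert f_\Pi\Vert^{r^2}\cdot\Omega_n(\Pi)\cdot\Omega_{n-1}(\Pi)^{-1}} .
\]
Then $\sigma(A_n(\Pi))=A_n({}^\sigma\Pi)$ for every $\sigma\in\Aut(\C)$. Hence
$A_n(\Pi)$ belongs to the Hecke field $\Q(\Pi)$.
\end{thm}

For $n=2$ the denominator is
$\pi^{3\sum\kappa_v}\mathcal G(\omega)^{-3}\Vert f_\Pi\Vert\,p^t(\Pi_2,+)$, which
is the shape found by Chen. Our second result is that his theorem needs no
condition on the weights. It therefore applies to non-CM modular elliptic curves
over $\F$. We denote by $\tilde p^{\,b}$ and $\tilde p^{\,t}$ the periods for
$\GL_3$ exactly as they are normalized in \cite[Lemma 2.4]{Ch1}.

\begin{thm}\label{T:two}
For arbitrary weights $\kappa_v\geq2$, the number
\[
\tilde A(\Pi)=\frac{L^{(\infty)}(1,\Pi,\Sym^4\otimes\omega^{-2})}
{\pi^{3\sum_{v\mid\infty}\kappa_v}\cdot G(\omega)^{-3}\cdot\Vert f_\Pi\Vert\cdot
\tilde p^{\,t}(\Pi_2)}
\]
satisfies $\sigma(\tilde A(\Pi))=\tilde A({}^\sigma\Pi)$ for every
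$\sigma\in\Aut(\C)$.
\end{thm}

\begin{rmk}
Balasubramanyam--Raghuram \cite{BR} and Grobner--Harris--Lapid \cite{GHL} relate
the adjoint $L$-value of a cohomological cusp form on $\GL_N$ to the product of a
top and a bottom degree period, up to an undetermined archimedean constant. For
Theorem \ref{T:main} one must determine both this constant and the bottom degree
period of $\Pi_n$. The closest earlier work on the latter is \cite{Ch2}, where
Chen proves Deligne's conjecture for all symmetric powers when $\F=\Q$ and
$\kappa\geq5$. Under these two conditions his result and \cite{Ra} give the bottom
degree period up to an archimedean constant. We do not use that result, but we
take from \cite{Ch2} the idea of comparing $\Pi$ with a dihedral form of the same
weight through periods of isobaric sums. The use of such periods goes back to
Mahnkopf \cite{Ma1,Ma2}, Grobner--Harris \cite{GH} and Grobner--Lin \cite{GL}.
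\end{rmk}

\begin{rmk}
We expect Theorem \ref{T:main} to hold also when some $\kappa_v$ equals $2$, but
we do not prove this for $n\geq3$. In that case the Rankin--Selberg $L$-functions
of \S\,\ref{SS:relation} are critical only at the center, where they may vanish.
\end{rmk}

\subsection{A sketch of the proof}

The starting point is the factorization
\begin{equation}\label{E:factor}
L(s,\Pi_n,\Ad)=\prod_{k=1}^nL(s,\Pi,\Sym^{2k}\otimes\omega^{-k}).
\end{equation}
The archimedean constant in the formula for $L(1,\Pi_n,\Ad)$ is found from the
unitarity of the Jacquet integral. The main task is to write
$p^b(\Pi_n,\varepsilon)$ as a monomial in $p(\Pi,\pm)$.

Let $\Pi'$ be a dihedral representation with the same archimedean components and
central character as $\Pi$. The period of $\Pi'_n=\Sym^n\Pi'$ can be computed,
because $\Pi_n'$ is an isobaric sum of representations of $\GL_2$ and $\GL_1$.
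The quotient of the periods of $\Pi_n$ and $\Pi_n'$ is given by a critical value
of $L(s,\Pi_{n+1}\times\Pi_n)/L(s,\Pi_{n+1}\times\Pi'_n)$. Now the local
parameters satisfy the identity of virtual representations
\begin{equation}\label{E:identity}
\Pi_n-\Pi'_n=(\Pi-\Pi')\otimes\sum_{i+j=n-1}\Pi_i\otimes\Pi_j' .
\end{equation}
After tensoring with $\Pi_{n+1}$, it breaks the quotient of $L$-functions into
pieces. In each piece a cuspidal lift $\Pi_c$, with $c\leq 2n$, is paired with a
twist of $\Pi-\Pi'$. This twist of $\Pi'$ is a block of a twist of $\Pi'_{c-1}$,
and we evaluate the piece by exchanging that block for the same twist of $\Pi$.
Thus the higher symmetric powers serve as test representations. No auxiliary cusp
form has to be fitted between the weights, and so $\kappa_v\geq3$ is enough.

For Theorem \ref{T:two} we pair $\Pi_2$ with Eisenstein series of weight $2$,
which avoids central values.

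The periods are defined in \S\,\ref{S:periods}, where we also factor the periods
of isobaric sums. In \S\,\ref{S:proof} the two theorems are deduced from Theorems
\ref{T:relation}, \ref{T:GJ} and \ref{T:adjoint}. The first two of these are
proved in \S\,\ref{S:RS} and the third in \S\,\ref{S:adjoint}.

\subsection{Notation}

Put $\K=\F(\sqrt{-1})$, and let $\eta$ be the quadratic character attached to
$\K/\F$. A subscript $\K$ denotes base change. The letter $\E$ stands for $\F$ or
$\K$. Put $\delta=|D_\F|^{1/2}$. For $\sigma\in\Aut(\C)$, the quotient
$\sigma(\delta)/\delta$ is the sign of the permutation that $\sigma$ induces on
the real places of $\F$.

Let $U_N\subset\GL_N$ be the upper unipotent subgroup, and put
$\epsilon_N=\diag((-1)^{N-1},\dots,-1,1)$. Whittaker models $\mathcal W(\cdot)$
refer to the standard additive character $\psi$. The element
$u_\sigma\in\widehat\Z^\times$ is defined by $\sigma(\psi(x))=\psi(u_\sigma x)$
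for finite adeles $x$. An $L$-function without a superscript includes its
archimedean factors.

Let $x$ and $y$ be non-zero numbers attached to some automorphic data and to all
conjugates of these data. We write $x\equiv y$ if, for each $\sigma\in\Aut(\C)$,
the number $\sigma(x/y)$ is the value of $x/y$ at the $\sigma$-conjugate data. We
write $x\sim y$ if this holds for each $\sigma$ fixing $\sqrt{-1}$. If $x\sim y$
and $x/y$ is compatible with complex conjugation, then $x\equiv y$.

\subsection{Measures}\label{SS:measures}

At a finite place, the integral points of each group have volume $1$. At a real
place we use the measures defined by the Lebesgue measure and by invariant
differential forms over $\Q$; these are well defined up to $\Q^\times$. Let $V_N$
be the resulting volume of ${\rm O}(N)$. Thus $V_1\in\Q^\times$ and
$V_2\in\pi\Q^\times$. Adelic groups carry the product measures, except that
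Whittaker coefficients are taken with respect to the probability measure.

\subsection{Gauss sums}

The Gauss sum of an algebraic Hecke character $\xi$ satisfies
$\sigma(G(\xi))={}^\sigma\xi(u_\sigma)G({}^\sigma\xi)$. Consequently
\[
G(\xi\xi')\equiv G(\xi)G(\xi'),\qquad G(|\ |)\equiv1,\qquad G(\eta)\sim1,
\]
and $\mathcal G(\omega)$ is compatible with complex conjugation. If $\xi$ is a
character over $\F$ with $\xi_v(x)=x^a\,{\rm sgn}(x)^\nu$ at all real places, we
put $\sg(\xi)=(-1)^\nu$. Thus $\sg(\omega)=1$ and $\sg(\eta)=\sg(|\ |)=-1$.

\section{Whittaker periods for $\GL_N$}\label{S:periods}

\subsection{Rational structures via cohomology}

We call an automorphic representation $\Sigma$ of $\GL_N(\A_\E)$ \emph{tame} if it
is regular algebraic and some twist $\Sigma\otimes|\ |^{s}$, $s\in\R$, is an
isobaric sum of unitary cuspidal representations. By regularity the summands are
pairwise distinct. Such a $\Sigma$ is fully induced and generic. We realize it by
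cusp forms, or by Eisenstein series on the unitary axis.

Let $K_v=\R_+{\rm SO}(N)$ or $\R_+{\rm U}(N)$ according as $v$ is real or complex,
and put $K_\infty=\prod_{v\mid\infty}K_v$. Let $\mathcal S_N$ be the associated
tower of locally symmetric spaces. There is an irreducible algebraic
representation $M=\bigotimes_{v\mid\infty}M_v$ for which
\begin{equation}\label{E:gK}
H^q(\mathfrak g_v,K_v;\Sigma_v\otimes M_v)=
\Hom_{K_v}\bigl(\textstyle\bigwedge^q(\mathfrak g_v/\mathfrak k_v),
\Sigma_v\otimes M_v\bigr)
\end{equation}
is non-zero in a range $b_v\leq q\leq t_v$, with
$b_v+t_v=\dim\mathfrak g_v/\mathfrak k_v$ \cite[Lemme 3.14]{Cl}. Here
$b_v=\lfloor N^2/4\rfloor$ for real $v$, and $b_v=N(N-1)/2$ for complex $v$.

Let $q$ be $b_v$ or $t_v$. For complex $v$ the space \eqref{E:gK} is a line. For
real $v$ the group ${\rm O}(N)/{\rm SO}(N)$ acts on it. If $N$ is even, each sign
occurs once. If $N$ is odd, the space is a line, and in all cases below the sign
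is $\sg(\omega_\Sigma)$. We always take the same sign $\varepsilon$ at all real
places, and assume that it occurs. Over $\K$ the symbol $\varepsilon$ is to be
ignored.

Put $b=\sum b_v$ and $t=\sum t_v$. The map
\[
H^q(\mathfrak g_\infty,K_\infty;\Sigma\otimes M)\longrightarrow
H^q(\mathcal S_N,M)
\]
is injective for $q=b$, and also for $q=t$ if $\Sigma$ is cuspidal. The
$\sigma$-linear isomorphism $T_\sigma$ of Betti cohomology carries its image onto
the corresponding image for ${}^\sigma\Sigma$. See \cite[\S\,3.5]{Cl} for cuspidal
$\Sigma$ and \cite[\S\,6]{LLS} for tame $\Sigma$.

\subsection{Archimedean generators}\label{SS:generators}

Let $v$ be real. Then
\begin{equation}\label{E:standard}
\Sigma_v=\Ind_{P(\R)}^{\GL_N(\R)}(\tau_1\otimes\dots\otimes\tau_{\lceil N/2\rceil}).
\end{equation}
Here $\tau_1,\dots,\tau_{\lfloor N/2\rfloor}$ are twists of discrete series of
weights $\ell_1>\ell_2>\cdots$, and the last $\tau_i$ is a character if $N$ is
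odd. Realize each $\tau_i$ in its Whittaker model. The Whittaker functions
$W_\ell^\pm$ of $D_\ell$ of weight $\pm\ell$, normalized by
\[
W_\ell^\pm(\diag(\pm a,1))=a^{\ell/2}e^{-2\pi a}\qquad(a>0),
\]
generate a $\Qi$-form of $D_\ell$ under $\mathfrak{gl}_2(\Qi)$. Twisting and
taking tensor products gives a $\Qi$-form $\tau^\circ$ of $\bigotimes\tau_i$.

Call an ${\rm O}(N)$-finite section $\phi$ of \eqref{E:standard} \emph{rational}
if it maps the rational points of ${\rm O}(N)$ into $\tau^\circ$. These points are
Zariski dense. Hence the rational sections are the $\tau^\circ$-valued regular
functions on ${\rm O}(N)$ over $\Qi$ with the required equivariance, and they form
a $\Qi$-structure on the ${\rm O}(N)$-module $\Sigma_v$. This gives a
$\Qi$-structure on \eqref{E:gK}. We transport it to the Whittaker model by
\begin{equation}\label{E:Jacquet}
\phi\longmapsto W_\phi=\prod_{i<j}L(1,\tau_i\times\tau_j^\vee)\cdot J(\phi),
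\end{equation}
where $J$ is the Jacquet integral.

Consider the antilinear involution of \eqref{E:gK} given by
$W(g)\mapsto\overline{W(\epsilon_Ng)}$ on $\mathcal W(\Sigma_v)$ and by complex
conjugation on $\mathfrak g_v/\mathfrak k_v$ and $M_v$. For $N=2$ it interchanges
$W_\ell^+$ and $W_\ell^-$. A change of variables in $J$ then shows that it
preserves the $\Qi$-structure for every $N$. So in degrees $b_v$ and $t_v$ the
$\varepsilon$-eigenline has a rational generator fixed by the involution, unique
up to $\Q^\times$. We fix one for each isomorphism class of $\Sigma_v$. For $N=2$
it agrees with the generator of \cite[\S\,4.1]{Ch1} up to $\Qi^\times$.

At complex places we fix an arbitrary generator for each isomorphism class. The
generator for $\Sigma_\infty$ is the product of the local generators, taken in a
fixed order of the places.

\subsection{The periods}

For $q\in\{b,t\}$, the generator and the global Whittaker model identify
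$\mathcal W(\Sigma_f)$ with the $\varepsilon$-part of
$H^q(\mathfrak g_\infty,K_\infty;\Sigma\otimes M)$. Write $[W]$ for the class
corresponding to $W$, and put
\[
t_\sigma W(g)=\sigma\bigl(W(\diag(u_\sigma^{1-N},\dots,u_\sigma^{-1},1)g)\bigr).
\]
As in \cite{RSh} and \cite[\S\,6]{LLS}, there are numbers
$p^q(\Sigma,\varepsilon)\in\C^\times$, unique up to $\equiv$, such that
\[
T_\sigma\left(\frac{[W]}{p^q(\Sigma,\varepsilon)}\right)
=\frac{[t_\sigma W]}{p^q({}^\sigma\Sigma,\varepsilon)}\qquad(\sigma\in\Aut(\C)).
\]
We use $p^t$ only for cuspidal $\Sigma$.

\begin{lemma}\label{L:basic}
\begin{itemize}
\item[(1)] Over $\F$, the periods are compatible with complex conjugation.
\item[(2)] Let $\xi$ be an algebraic Hecke character. Over $\F$, if $\sg(\xi)$ is
defined, then
\[
p^b(\Sigma\otimes\xi,\varepsilon)\sim
G(\xi)^{N(N-1)/2}\,p^b(\Sigma,\varepsilon\sg(\xi)).
\]
Over $\K$ the same holds up to a factor depending only on $\Sigma_\infty$ and
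$\xi_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
If an automorphic form has Whittaker function $W$, then its complex conjugate has
Whittaker function $\overline{W(\epsilon_Ng)}$. On the finite part this operation
is $t_\sigma$ with $\sigma$ equal to complex conjugation. At infinity it is the
involution fixing our generators. This proves (1).

Part (2) is \cite[Theorem 4.1]{RSh}, whose proof does not use cuspidality. Indeed,
cup product with the degree zero class of $\xi\circ\det$ commutes with $T_\sigma$,
whereas
$t_\sigma(W\cdot\xi\circ\det)={}^\sigma\xi(u_\sigma)^{-N(N-1)/2}\,
t_\sigma W\cdot{}^\sigma\xi\circ\det$. At real places twisting preserves the
$\Qi$-structure.
\end{proof}

\subsection{Periods of isobaric sums}

Relations of the following kind are proved over CM fields in \cite{GL} and over
$\Q$ in \cite{Ch2}. We follow the same method, keeping track of the constant.

\begin{prop}\label{P:isobaric}
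Let $\Sigma=X_1\boxplus\dots\boxplus X_k$ be tame, where $X_i$ is isobaric of rank
$n_i$. Put $\tilde X_i=X_i\otimes|\ |^{\rho_i}$ with
$2\rho_i=\sum_{j>i}n_j-\sum_{j<i}n_j$, and $u=\sum_{i<j}n_in_j$. Then
\[
p^b(\Sigma,\varepsilon)\sim c_\infty\cdot
\prod_iG(\omega_{\tilde X_i})^{a_i}\,p^b(\tilde X_i,\varepsilon)\cdot
\prod_{i<j}L(1,X_i\times X_j^\vee).
\]
The integers $a_i$ depend only on $(n_1,\dots,n_k)$, and $c_\infty\neq0$ depends
only on $\E$, $\varepsilon$ and the $X_{i,\infty}$. If $\E=\F$ and the $X_{i,v}$
are the $\tau_i$ of \eqref{E:standard} at every real $v$, then one can take
$c_\infty=\delta^{u/2}$.
\end{prop}

\begin{proof}
Let $P=HU$ be the standard parabolic subgroup of type $(n_1,\dots,n_k)$. The
$\tilde X_i$ are tame, and $\Sigma$ consists of the Eisenstein series $E(\phi)$
with $\phi$ in the unnormalized induction of $\bigotimes\tilde X_i$. The maps
$t_\sigma$ for the $\tilde X_i$ define a $\sigma$-linear map
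$\phi_f\mapsto{}^\sigma\phi_f$ on the finite part.

We first compute Whittaker functions. Define $W_{\phi_v}$ at every place as in
\eqref{E:Jacquet}, with $X_{i,v}$ in place of $\tau_i$. By \cite{Sha}, the
Whittaker function of $E(\phi)$ is
\begin{equation}\label{E:Shahidi}
|D_\E|^{-u/2}\prod_{i<j}L(1,X_i\times X_j^\vee)^{-1}\prod_vW_{\phi_v}.
\end{equation}
At a finite place the Jacquet integral is a finite sum, and the local $L$-factors
are Galois equivariant. The Weyl element in the integral conjugates
$\diag(u_\sigma^{1-N},\dots,1)$ into the product of the analogous elements of the
$\GL_{n_i}$ and a central element of $H$. Hence, for suitable integers $a_i$, the
map
\begin{equation}\label{E:finite}
\phi_f\longmapsto\prod_iG(\omega_{\tilde X_i})^{a_i}\cdot W_{\phi_f}
\end{equation}
intertwines $\phi_f\mapsto{}^\sigma\phi_f$ with $t_\sigma$.

Next we restrict to the Borel--Serre face of $P$. The cohomology of this face is
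induced from $H^\bullet(\mathcal S_H,H^\bullet(\mathfrak u,M))$, where
$\mathfrak u$ is the Lie algebra of ${\rm Res}_{\E/\Q}U$, and the induction is
from $\pi_0(P(\E_\infty))\times P(\A_{\E,f})$ to
$\pi_0(\GL_N(\E_\infty))\times\GL_N(\A_{\E,f})$. This description and the
restriction map commute with $T_\sigma$, and on automorphic differential forms the
restriction is given by the constant term (see \cite[\S\,1]{Sc} and
\cite[Chapter 4]{HR}). The constant term of $E(\phi)$ is $\phi$ plus terms in
which the cuspidal summands of $\Sigma$ are distributed differently among the
blocks of $H$. These summands are distinct, so by \cite{JS} the other terms have
different Hecke eigenvalues on $H$. Projection to the generalized eigenspace of
$\bigotimes\tilde X_i$ is compatible with $T_\sigma$, and it leaves only $\phi$.

By \cite[Theorem III.3.3]{BW}, evaluation at the identity sends the generator for
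$\Sigma_\infty$ to the product of the bottom degree generators for the
$\tilde X_{i,\infty}$ and an embedding
\[
e:\ \textstyle\bigotimes_iM_i\longrightarrow H^{[\E:\Q]u/2}(\mathfrak u,M).
\]
Here $M_i$ is the coefficient module of $\tilde X_i$. All blocks carry the sign
$\varepsilon$, because the component group of each block maps isomorphically onto
that of $\GL_N$. By Kostant's theorem the embeddings $e$ span a line. Choose a
Galois equivariant family of basis vectors of these lines. Then $e$ is a non-zero
multiple of the basis vector, by a constant depending only on the archimedean
data.

The product of non-zero classes of the $\tilde X_i$ remains non-zero on
$\mathcal S_H$. This follows from Leray--Hirsch: the fibres of
$\mathcal S_H\to\prod\mathcal S_{n_i}$ are homotopy tori, whose cohomology is
generated by classes coming from the determinants. Therefore the class of
$E(\phi)$, divided by the above constant and by
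$\prod_ip^b(\tilde X_i,\varepsilon)$, depends equivariantly on $\phi_f$. Together
with \eqref{E:Shahidi} and \eqref{E:finite}, this gives the formula.

In the situation of the last assertion $u$ is even, so that
$|D_\F|^{-u/2}\in\Q$. The local generators come from rational sections through
\eqref{E:Jacquet}, and evaluation at the identity is defined over $\Qi$. Hence $e$
is a $\Qi^\times$-multiple of a product $\bigwedge_ve_v$ of local embeddings
defined over $\Q$, and the multiple is the same for all conjugates. An
automorphism $\sigma$ permutes the $e_v$, each of which has degree $u/2$. This
produces the sign $(\sigma(\delta)/\delta)^{u/2}$. So
$\delta^{u/2}\bigwedge_ve_v$ is an equivariant basis vector, as required.
\end{proof}

\section{Proof of Main Results}\label{S:proof}

Put $Q=\pi^d\Vert f_\Pi\Vert$. We use the integers $\alpha_n,\beta_n,e_n$ given by
\begin{equation}\label{E:exponents}
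\begin{aligned}
\alpha_{2r}&=\beta_{2r}=\tfrac13r(r+1)(2r+1), & e_{2r}&=r,\\
\alpha_{2r-1}&=\beta_{2r-1}+r=\tfrac13r(2r^2+1), & e_{2r-1}&=0 .
\end{aligned}
\end{equation}
They satisfy $\alpha_n+\beta_n=\binom{n+2}{3}$ and
$\alpha_n-\alpha_{n-1}=\lceil n/2\rceil^2$.

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorem \ref{T:adjoint},
\[
L(1,\Pi_n,\Ad)\sim\delta^{n(n+3)/2}\,p^t(\Pi_n,+)\,p^b(\Pi_n^\vee,(-1)^n).
\]
By Lemma \ref{L:basic} and \eqref{E:norm} below, the periods of
$\Pi^\vee=\Pi\otimes\omega^{-1}$ satisfy
$p(\Pi^\vee,+)\sim G(\omega)^{-1}p(\Pi,+)$ and $p(\Pi^\vee,-)\sim Q/p(\Pi,+)$.
Theorem \ref{T:relation} for $\Pi^\vee$ thus gives
\[
p^b(\Pi_n^\vee,(-1)^n)\sim\delta^{e_n}\,G(\omega)^{-\binom{n+1}{3}-\beta_n}\,
p(\Pi,+)^{\beta_n-\alpha_n}\,Q^{\alpha_n}.
\]
If $n=2r$, then $\binom{n+1}{3}+\beta_n=r^2(2r+1)$ and $e_n+n(n+3)/2$ is even. If
$n=2r-1$, then $\binom{n+1}{3}+\beta_n=2r^2(r-1)$ and $e_n+n(n+3)/2$ has the
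parity of $r-1$. Comparing with \eqref{E:Omega}, we get
\[
L(1,\Pi_n,\Ad)\sim Q^{\alpha_n}\,\Omega_n(\Pi).
\]
Both sides are compatible with complex conjugation, by Lemma \ref{L:basic}(1) and
\eqref{E:norm}. So the relation holds with $\equiv$. Dividing it by the relation
for $n-1$ and using \eqref{E:factor}, we obtain
\[
L(1,\Pi,\Sym^{2n}\otimes\omega^{-n})\equiv
Q^{r^2}\,\Omega_n(\Pi)/\Omega_{n-1}(\Pi),\qquad r=\lceil n/2\rceil .
\]
The factor of the left side at a real place $v$ is
\[
\Gamma_\R(1+2r-n)\prod_{j=1}^n\Gamma_\C\bigl(1+j(\kappa_v-1)\bigr)\ \in\
\pi^{-2r-\binom{n+1}{2}(\kappa_v-1)}\,\Q^\times ,
\]
where $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and
$\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:two}]
The adjoint formula \cite[Theorem 5.5]{Ch1} for $\GL_3$ has no restriction on the
weights. With the class number formula it reads
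\[
L^{(\infty)}(1,\Pi_2,\Ad)\equiv\delta\,\pi^{4\sum\kappa_v}\,
\tilde p^{\,t}(\Pi_2)\,\tilde p^{\,b}(\Pi_2^\vee).
\]
By Theorem \ref{T:GJ},
$\tilde p^{\,b}(\Pi_2^\vee)\equiv\delta\,G(\omega)^{-3}Q^2$. It remains to divide
by $L^{(\infty)}(1,\Pi,\Ad)\equiv\pi^{d+\sum\kappa_v}Q$.
\end{proof}

\section{Algebraicity of the Rankin--Selberg $L$-functions and period relations}
\label{S:RS}

\subsection{Known algebraicity results}

Let $X$ and $Y$ be cohomological cuspidal representations of $\GL_2(\A_\F)$,
possibly dihedral. Assume that the weight of $X$ exceeds that of $Y$ at every real
place. Then
\begin{align}
L(m+\tfrac12,X)&\sim p(X,(-1)^m),\label{E:Hecke}\\
L(1,X,\Ad)\equiv\pi^d\Vert f_X\Vert&\sim G(\omega_X)^{-1}p(X,+)\,p(X,-),
\label{E:norm}\\
L(m,X\times Y)&\sim G(\omega_Y)\,p(X,+)\,p(X,-).\label{E:Shimura}
\end{align}
In \eqref{E:Hecke} and \eqref{E:Shimura}, $m$ is any integer for which the value
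is critical and non-zero. Relation \eqref{E:Hecke} is due to Raghuram--Tanabe
\cite{RT}. The first half of \eqref{E:norm} is the Rankin--Selberg formula for the
Petersson norm, and the second half is \cite[Lemma 4.1]{Ch1}. Relation
\eqref{E:Shimura} is Shimura's theorem \cite[Theorem 4.2]{Shi}, rewritten by means
of \eqref{E:norm}.

Let $\Psi$ be a cohomological cuspidal representation of $\GL_{N+1}(\A_\E)$, and
let $\Sigma$ be a tame representation of $\GL_N(\A_\E)$. The pair is
\emph{balanced} if the tensor product of the two coefficient modules, restricted
to $\GL_N$, contains a power of ${\rm N}_{\E/\Q}\circ\det$. In this case each
critical value $L(m+\frac12,\Psi\times\Sigma)$ is a Galois equivariant multiple of
\[
G(\omega_\Sigma)\,p^b(\Psi,\varepsilon')\,p^b(\Sigma,\varepsilon),\qquad
\varepsilon\varepsilon'=(-1)^{m+N-1},
\]
up to a non-zero factor depending only on $m$ and the archimedean data. This is
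due to Raghuram \cite{Ra} and Sun \cite{Su} for cuspidal $\Sigma$. For tame
$\Sigma$ over any number field it is contained in Li--Liu--Sun
\cite[Theorem 1.2]{LLS}. We need only the following consequence, which does not
depend on the choice of generators.

\begin{thm}[Raghuram, Sun, Li--Liu--Sun]\label{T:RS}
Let $(\Psi,\Sigma)$ be balanced, and let $\Sigma'$ be tame with the same
archimedean components and central character as $\Sigma$. If $m+\frac12$ is
critical and the two $L$-values below are non-zero, then
\[
\frac{L(m+\frac12,\Psi\times\Sigma)}{L(m+\frac12,\Psi\times\Sigma')}\sim
\frac{p^b(\Sigma,\varepsilon)}{p^b(\Sigma',\varepsilon)} .
\]
Here $\varepsilon=(-1)^{m+1}\sg(\omega_\Psi)$ if $\E=\F$ and $N$ is even.
\end{thm}

\subsection{The dihedral case}\label{SS:dihedral}

In \S\S\,\ref{SS:dihedral} and \ref{SS:relation} we assume that
$\kappa_0=\min_v\kappa_v\geq3$. Identify each $\K_v$ with $\C$ so that
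$\sqrt{-1}$ is preserved. Choose a Hecke character $\theta$ of $\K$ with
\[
\theta|_{\A_\F^\times}=\omega\eta,\qquad
\theta_v(z)=(z/|z|)^{\kappa_v-1}|z|^{\w}\quad(v\mid\infty).
\]
It exists because the two conditions agree on $\F_\infty^\times$, and so define a
character of the closed subgroup $\A_\F^\times\K_\infty^\times/\F^\times$ of the
idele class group of $\K$. The character $\theta|\ |_\K^{1/2}$ is algebraic, and
we define ${}^\sigma\theta$ by conjugating it. From now on $\sim$ refers to the
pair $(\Pi,\theta)$.

For $j\geq1$ let $\Theta_j$ be the automorphic induction of $\theta^j$. It is
cuspidal, of weights $j(\kappa_v-1)+1$. Put $\Pi'=\Theta_1$. Then
$\Pi'_\infty=\Pi_\infty$, the central character of $\Pi'$ is $\omega$, and
\begin{equation}\label{E:dihedral}
\Pi_n'=\Sym^n\Pi'=\Theta_n\boxplus(\Theta_{n-2}\otimes\omega)\boxplus
(\Theta_{n-4}\otimes\omega^2)\boxplus\cdots,\qquad
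\Pi'_{n,\K}=\mathop{\boxplus}_{i=0}^n\theta^{n-2i}\omega_\K^i .
\end{equation}
The first sum ends with $\Theta_1\otimes\omega^{(n-1)/2}$ for odd $n$, and with the
character $(\omega\eta)^{n/2}$ for even $n$. Both sums are tame.

The representation $\Theta_j\otimes|\ |^{(j-1)/2}$ is cohomological and is
isomorphic to its twist by $\eta$. By Lemma \ref{L:basic}(2), its periods for the
two signs agree up to $\sim$. Denote them by $q_j$.

\begin{lemma}\label{L:dihedral}
We have
$p^b(\Pi_n',\varepsilon)\sim
\delta^{e_n}\,G(\omega)^{\binom{n+1}{3}}\,q_1^{\binom{n+2}{3}}$.
\end{lemma}

\begin{proof}
Write $x\approx y$ if $x\sim G(\omega)^ay$ for an integer $a$ that is independent
of $\F$ and $\theta$. By Lemma \ref{L:basic}(2), twisting by powers of $\omega$,
$\eta$ and $|\ |$ does not change $q_j$ up to $\approx$.

Since $|D_\K|$ is a square, the class number formula gives
$L(1,\eta)\in\delta\,\Q^\times$. Apply \eqref{E:norm} and \eqref{E:Hecke} to
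$L(1,\Pi',\Ad)=L(1,\eta)L(1,\Theta_2\otimes\omega^{-1})$. This gives
$q_2\approx\delta q_1^2$. For $j\geq2$ we have
\[
L(s,\Theta_j\times\Theta_1)=L(s,\Theta_{j+1})\,L(s,\Theta_{j-1}\otimes\omega).
\]
The weights of $\Theta_j$ and $\Theta_1$ differ by at least $2$, so the rightmost
critical value is not central and does not vanish. Hence
$q_j^2\approx q_{j+1}q_{j-1}$ by \eqref{E:Shimura} and \eqref{E:Hecke}. By
induction, $q_j\approx\delta^{j-1}q_1^j$.

Apply the last assertion of Proposition \ref{P:isobaric} to the first sum in
\eqref{E:dihedral}. The summands that follow the twist of $\Theta_j$ have total
rank $j-1$. By \eqref{E:Shimura} and \eqref{E:Hecke}, their $L$-values with this
twist contribute $q_j^{j-1}$. Together with its own period, the twist of
$\Theta_j$ contributes $q_j^j\approx q_1^{j^2}$. As $j$ runs over the positive
integers $n,n-2,\dots$, we have $\sum j^2=\binom{n+2}{3}$, and $u/2=\sum(j-1)$ has
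the parity of $e_n$. This proves the lemma with some exponent $a$ of $G(\omega)$
that depends only on $n$.

To find $a$, take $\F=\Q$ and replace $\theta$ by $\theta\chi_\K$, where $\chi$ is
an even Dirichlet character of odd conductor. Then $\Pi_n'$ is twisted by $\chi^n$
and $\omega$ by $\chi^2$. Lemma \ref{L:basic}(2) gives
$G(\chi)^{n\binom{n+1}{2}}\sim G(\chi)^{2a+\binom{n+2}{3}}$. The order of $\chi$
can be arbitrarily large, so the two exponents are equal. Thus
$a=\binom{n+1}{3}$.
\end{proof}

\subsection{A period relation for the symmetric power liftings}\label{SS:relation}

Since $\Pi$ is non-CM, the Zariski closure of the image of each of its Galois
representations contains ${\rm SL}_2$. Hence $\Pi_c\not\simeq\Pi_c\otimes\eta$,
and $\Pi_{c,\K}$ is cuspidal for all $c$.

We shall apply Theorem \ref{T:RS} with $\Psi=\Pi_c$ or $\Pi_{c,\K}$, and with
$\Sigma$ having the archimedean components of $\Pi_{c-1}\otimes\omega^g$ or of its
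base change, for some $g\in\Z$. At each embedding, the infinitesimal characters of
the unitary twists of $\Psi$ and $\Sigma$ are
\[
\tfrac{\kappa_v-1}{2}\,(c,c-2,\dots,-c)\qquad\text{and}\qquad
\tfrac{\kappa_v-1}{2}\,(c-1,c-3,\dots,1-c).
\]
They interlace, so the pair is balanced. We always evaluate at the point
$s=m+\frac12$ which becomes $(\kappa_0-1)/2$ in the unitary normalization. Then
$m\in\Z$ and the point is critical. Since $(\kappa_0-1)/2\geq1$, the $L$-values of
$\Psi$ against all the summands of $\Sigma$ are finite and non-zero \cite{JS,Sha}.

Put $\varrho(\varepsilon)=p(\Pi,\varepsilon)/q_1$.

\begin{lemma}\label{L:exchange}
Let $c\geq2$ and $g\in\Z$.
\begin{itemize}
\item[(1)] If $c$ is even and $\nu\in\Z$, then
\[
\frac{L(m+\frac12,\Pi_c\times(\Pi\otimes\omega^g\eta^\nu))}
{L(m+\frac12,\Pi_c\times(\Pi'\otimes\omega^g\eta^\nu))}
\sim\varrho\bigl((-1)^{m+\nu+c/2}\bigr).
\]
\item[(2)] If $0\leq e\leq c-2$ and $c-e$ is even, then
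\[
\frac{L(m+\frac12,\Pi_{c,\K}\times(\Pi_\K\otimes\theta^e\omega_\K^g))}
{L(m+\frac12,\Pi_{c,\K}\times(\Pi'_\K\otimes\theta^e\omega_\K^g))}
\sim\varrho(+)\varrho(-).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) Put $X=\Pi\otimes\omega^g\eta^\nu$ and
$X'=\Pi'\otimes\omega^g\eta^\nu=\Theta_1\otimes\omega^g$. By \eqref{E:dihedral},
\[
\Sigma':=\Pi'_{c-1}\otimes\omega^{g+1-c/2}=X'\boxplus T,
\]
where $T$ is a sum of twists of $\Theta_3,\Theta_5,\dots,\Theta_{c-1}$, empty if
$c=2$. Then $\Sigma=X\boxplus T$ is tame, with the same archimedean components and
central character as $\Sigma'$. The factor $L(m+\frac12,\Pi_c\times T)$ cancels in
Theorem \ref{T:RS}. So, with $\varepsilon=(-1)^{m+1}$, that theorem and
Proposition \ref{P:isobaric} give
\begin{equation}\label{E:exchange}
\frac{L(m+\frac12,\Pi_c\times X)}{L(m+\frac12,\Pi_c\times X')}
\sim\frac{p^b(\Sigma,\varepsilon)}{p^b(\Sigma',\varepsilon)}
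\sim\frac{p^b(X\otimes|\ |^{c/2-1},\varepsilon)}
{p^b(X'\otimes|\ |^{c/2-1},\varepsilon)}\cdot
\frac{L(1,X\times T^\vee)}{L(1,X'\times T^\vee)} .
\end{equation}
Each summand of $T$ has larger weights than $X$, and $s=1$ is critical for its
product with $X$. The right side of \eqref{E:Shimura} involves the form of smaller
weight only through its central character. Hence the last quotient in
\eqref{E:exchange} is $\sim1$. By Lemma \ref{L:basic}(2), the quotient before it
is $\sim\varrho(\varepsilon(-1)^{\nu+c/2-1})$. This proves (1).

(2) Put $X=\Pi_\K\otimes\theta^e\omega_\K^g$ and
\[
X'=\Pi'_\K\otimes\theta^e\omega_\K^g
=\theta^{e+1}\omega_\K^g\boxplus\theta^{e-1}\omega_\K^{g+1}.
\]
As $e+1\leq c-1$, these are two consecutive summands of
$\Sigma'=\Pi'_{c-1,\K}\otimes\omega_\K^{g+1-(c-e)/2}$. Write $\Sigma'=X'\boxplus T$
and put $\Sigma=X\boxplus T$. Then \eqref{E:exchange} holds over $\K$, for the same
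reasons as before.

The function $L(s,X\times T^\vee)$ is a product of functions
$L(s,\Pi_\K\otimes\theta^k\omega_\K^h)$ with $k$ odd and $|k|\geq3$. Each of these
is the Rankin--Selberg $L$-function over $\F$ of $\Pi$ and a twist of
$\Theta_{|k|}$. The same holds for $X'$, with $\Pi'$ in place of $\Pi$. So the last
quotient in \eqref{E:exchange} is again $\sim1$ by \eqref{E:Shimura}. The
character $\theta^e\omega_\K^g|\ |_\K^{c/2-1}$ is algebraic because $c-e$ is even.
By Lemma \ref{L:basic}(2), the quotient in (2) is therefore
\[
\sim p^b(\Pi_\K)/p^b(\Pi'_\K),
\]
for all admissible $c$, $e$ and $g$. For $c=2$ and $e=0$, it is the product of the
quotients in (1) for $\nu=0$ and $\nu=1$. Hence
$p^b(\Pi_\K)/p^b(\Pi'_\K)\sim\varrho(+)\varrho(-)$.
\end{proof}

\begin{thm}\label{T:relation}
Assume that $\kappa_v\geq3$ for all $v\mid\infty$. Let $n\geq1$, and let
$\varepsilon$ be a sign, equal to $+$ if $n$ is even. With the exponents
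\eqref{E:exponents},
\[
p^b(\Pi_n,\varepsilon)\equiv\delta^{e_n}\cdot\mathcal G(\omega)^{\binom{n+1}{3}}
\cdot p(\Pi,\varepsilon)^{\alpha_n}\cdot p(\Pi,-\varepsilon)^{\beta_n}.
\]
\end{thm}

\begin{proof}
Let $m=(\kappa_0-2-(2n+1)\w)/2$. Put $\varepsilon_0=(-1)^{m+1}$ if $n$ is odd, and
$\varepsilon_0=+$ if $n$ is even. By Theorem \ref{T:RS},
\begin{equation}\label{E:ratio}
\frac{p^b(\Pi_n,\varepsilon_0)}{p^b(\Pi'_n,\varepsilon_0)}\sim
\frac{L(m+\frac12,\Pi_{n+1}\times\Pi_n)}{L(m+\frac12,\Pi_{n+1}\times\Pi'_n)} .
\end{equation}
In the ring of virtual local parameters we have
$\sum_n\Pi_nx^n=(1-\Pi x+\omega x^2)^{-1}$, and likewise for $\Pi'$ with the same
$\omega$. Subtracting the two series gives \eqref{E:identity}. By the
Clebsch--Gordan rule,
\begin{equation}\label{E:CG}
\Pi_{n+1}\otimes(\Pi_n-\Pi_n')=\sum_{i+j=n-1}\ \sum_{h=0}^i
\Pi_{c}\otimes\omega^h\otimes\Pi'_j\otimes(\Pi-\Pi'),\qquad c=n+1+i-2h .
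\end{equation}
In every term $c-j$ is even and
\[
c\geq n+1-i=j+2 .
\]
Expand $\Pi'_j$ by \eqref{E:dihedral}. The inequality shows that each resulting
factor of the right side of \eqref{E:ratio} is covered by Lemma \ref{L:exchange},
with the same $m$.

A summand of $\Pi_j'$ that is a twist of $\Theta_e$, where $1\leq e\leq j$,
contributes $\varrho(+)\varrho(-)$ by part (2). If $j$ is even, the summand
$(\omega\eta)^{j/2}$ contributes, by part (1),
\[
\varrho\bigl((-1)^{m+(j+c)/2}\bigr)=\varrho\bigl((-1)^{m+n-h}\bigr).
\]
The total number of factors $\varrho(\pm)$ is thus
$\sum_{i+j=n-1}(i+1)(j+1)=\binom{n+2}{3}$.

We now count signs. Fix an even $j$ and let $h$ run from $0$ to $i$. If $n$ is
even, then $i$ is odd and the two signs occur equally often. If $n$ is odd, then
$i$ is even and $\varepsilon_0$ occurs once more than $-\varepsilon_0$; there are
$(n+1)/2$ such $j$. In both cases
\[
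p^b(\Pi_n,\varepsilon_0)\sim p^b(\Pi'_n,\varepsilon_0)\,
\varrho(\varepsilon_0)^{\alpha_n}\varrho(-\varepsilon_0)^{\beta_n}.
\]
By Lemma \ref{L:dihedral} the powers of $q_1$ cancel. This is the assertion for
$\varepsilon_0$, with $\sim$ in place of $\equiv$. For odd $n$, the assertion for
$-\varepsilon_0$ follows by applying this to $\Pi\otimes\eta$ and using Lemma
\ref{L:basic}(2). Finally, both sides depend only on $\Pi$ and are compatible with
complex conjugation. So the relation holds with $\equiv$.
\end{proof}

\subsection{The Gelbart--Jacquet lifting in arbitrary weight}

We now allow $\kappa_v=2$. Put $\Sigma=\Pi_2\otimes\omega^{-1}$. In this
subsection a \emph{constant} is a non-zero complex number independent of $\Pi$.
The pairing of a cusp form on $\GL_3$ with an Eisenstein class on $\GL_2$ used in
the next proof is due to Mahnkopf \cite{Ma1}; see also \cite{RSa}.

\begin{lemma}\label{L:Eis}
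Let $\chi_1\neq\chi_2$ be totally even Hecke characters of $\F$ with
$\chi_1^2=\chi_2^2=1$. There is a constant $C(\chi_1,\chi_2)$ such that, for all
$\Pi$,
\[
L^{(\infty)}(1,\Sigma\otimes\chi_1)\,L^{(\infty)}(0,\Sigma\otimes\chi_2)\equiv
C(\chi_1,\chi_2)\,\pi^{2\sum\kappa_v}\,\tilde p^{\,b}(\Sigma).
\]
\end{lemma}

\begin{proof}
The archimedean factors $\Gamma_\R(s+1)\Gamma_\C(s+\kappa_v-1)$ of
$\Sigma\otimes\chi_i$ are finite at $s=0$ and $s=1$. So both $L$-values are
non-zero, by the non-vanishing at $s=1$ and the functional equation.

Let $I=\Ind(\chi_1|\ |^{1/2}\otimes\chi_2|\ |^{-1/2})$, a representation of
$\GL_2(\A_\F)$. Each of its archimedean components contains $D_2$. The Eisenstein
series are regular on $I$ because $\chi_1\neq\chi_2$. The intertwining operator
kills $D_2$, so for a section in $D_2^{\otimes d}\otimes I_f$ the constant term is
the section itself. Using the generator of sign $-$ for $D_2$ from
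\cite[\S\,4.1]{Ch1}, we get a class $E_\phi\in H^d(\mathcal S_2,\C)$ for each
$\phi\in I_f$. Its restriction to the boundary is a constant times
$\phi\cdot dx_1\wedge\dots\wedge dx_d$.

The Hecke eigenvalues of $I_f$ are neither those of a cusp form nor those of a
character. Hence they do not occur in inner cohomology, and restriction to the
boundary is injective on their generalized eigenspace (cf.\ \cite{Ha}). Therefore
a constant multiple of $\phi\mapsto E_\phi$ is $\Aut(\C)$-equivariant. As in
\eqref{E:Shahidi} and \eqref{E:finite}, a constant multiple of the finite
Whittaker function of $E_\phi$ is also equivariant in $\phi$.

The boundary cohomology of $\mathcal S_3$ does not contain $\Sigma_f$. So a bottom
degree class of $\Sigma$ lifts uniquely to the $\Sigma_f$-part of compactly
supported cohomology. Pull it back along the proper map from
$\GL_2(\F)\backslash\GL_2(\A_\F)/{\rm SO}(2)^d$, multiply by $E_\phi$, and
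integrate. This pairing is Galois equivariant. Since cusp forms decrease rapidly,
it is given by the Rankin--Selberg integral at $s=\frac12$, whose unfolding does
not require the form on $\GL_2$ to be cuspidal.

Up to a constant, the integral is the product of three terms. The first is the
left side of the lemma. The second is the product of the normalized local
integrals at the finite places. It is equivariant up to the constant
$G(\chi_1\chi_2)$, as in \cite{Ra}. It is non-zero for suitable vectors, because
the $I_v$ are standard modules \cite[(2.7) and \S\,9]{JPSS}. The third is the
product of the archimedean pairings for $\Sigma_v\times D_2$. By
\cite[Theorem 4.7 and the proof of Theorem 4.11]{Ch1}, with $m=0$ and
$\ell_v=2\kappa_v-1$, the pairing at $v$ lies in
$(2\pi\sqrt{-1})^{-2\kappa_v}\Q^\times$. The lemma follows.
\end{proof}

\begin{thm}\label{T:GJ}
For arbitrary weights $\kappa_v\geq2$,
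\[
\tilde p^{\,b}(\Pi_2)\equiv\delta\cdot\pi^{2d}\cdot G(\omega)^3\cdot
\Vert f_\Pi\Vert^2 .
\]
\end{thm}

\begin{proof}
Take distinct non-trivial totally even quadratic characters $\chi$ and $\chi'$.
Multiply the relations of Lemma \ref{L:Eis} for $(1,\chi)$ and $(\chi',1)$, and
divide by the relation for $(\chi',\chi)$. We obtain
\[
L^{(\infty)}(1,\Sigma)\,L^{(\infty)}(0,\Sigma)\equiv
C_1\,\pi^{2\sum\kappa_v}\,\tilde p^{\,b}(\Sigma)
\]
for a constant $C_1$. The archimedean $\varepsilon$-factors of $\Sigma$ are signs.
As $\Sigma$ has trivial central character, the product of its finite
$\varepsilon$-factors at $s=0$ is $\equiv\delta^3$. The functional equation
therefore gives
$L^{(\infty)}(0,\Sigma)\equiv\delta\,\pi^{-2d}L^{(\infty)}(1,\Sigma)$. By
\eqref{E:norm},
$L^{(\infty)}(1,\Sigma)\equiv\pi^{2d+\sum\kappa_v}\Vert f_\Pi\Vert$. Hence
\[
\tilde p^{\,b}(\Sigma)\equiv C_2\,\Vert f_\Pi\Vert^2
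\]
for a constant $C_2$.

To determine $C_2$, choose $\Pi$ non-CM of parallel weight $4$ with trivial
central character. For this $\Pi$ the theorem is \cite[Theorem 4.13]{Ch1}. It
follows that $C_2\in\delta\,\pi^{2d}\,\Q^\times$.

It remains to twist by $\omega$. Let us compare the generator of
\cite[\S\,2.3]{Ch1} for $\Pi_{2,v}$ with the twist of the generator for $\Sigma_v$
by $\omega_v\circ\det=\det^{\w}$. The former carries the extra scalar
$(\sqrt{-1})^{\w}$. The Cayley matrix in its definition has determinant
$2\sqrt{-1}$, and contributes a further $(2\sqrt{-1})^{-\w}$. So the two generators
agree up to $\Q^\times$, and \cite[Theorem 4.1]{RSh} gives
$\tilde p^{\,b}(\Pi_2)\equiv G(\omega)^3\,\tilde p^{\,b}(\Sigma)$.
\end{proof}

\section{Algebraicity of the adjoint $L$-functions for $\GL_N$}\label{S:adjoint}

In this section $\Sigma$ is a cohomological cuspidal representation of
$\GL_N(\A_\F)$ with $N\geq2$. We follow the argument of \cite{BR} and \cite{GHL},
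and compute its archimedean constant for the generators of
\S\,\ref{SS:generators}. For $W\in\mathcal W(\Sigma_v)$ and
$W'\in\mathcal W(\Sigma_v^\vee)$, put
\[
\<W,W'\>_v=\int_{U_{N-1}(\F_v)\backslash\GL_{N-1}(\F_v)}
W(\diag(g,1))\,W'(\epsilon_N\diag(g,1))\,dg .
\]
This is a non-degenerate invariant pairing.

Let $v$ be real. Combine $\<\ ,\ \>_v$ with a $\Q$-rational invariant pairing of
the coefficient modules, and with the wedge product, measured against a
$\Q$-rational volume form on $\mathfrak g_v/\mathfrak k_v$. Let $B_v$ be the value
of the resulting pairing on the top degree generator of sign $\varepsilon$ for
$\Sigma_v$ and the bottom degree generator of sign $(-1)^{N-1}\varepsilon$ for
$\Sigma_v^\vee$.

\begin{lemma}\label{L:arch}
We have $B_v\in V_N\cdot L(1,\Sigma_v,\Ad)\cdot\Qi^\times$.
\end{lemma}

\begin{proof}
A reflection acts on the volume form by $(-1)^{N-1}$. So $B_v\neq0$ by Poincar\'e
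duality for relative Lie algebra cohomology. Moreover, $B_v$ is a $\Qi$-linear
combination of numbers $\<W_\phi,W_{\phi'}\>_v$, where $\phi$ and $\phi'$ are
rational sections.

The Jacquet integral preserves inner products, by Feigon--Lapid--Offen
\cite[Appendix A]{FLO}. With our measures this says that, up to $\Q^\times$,
\[
\<J(\phi),J(\phi')\>_v=\int_{P(\R)\backslash\GL_N(\R)}\<\phi(g),\phi'(g)\>\,dg
=\frac{V_N}{V_2^{\lfloor N/2\rfloor}}\int_{{\rm O}(N)}\<\phi(k),\phi'(k)\>\,dk .
\]
Here the pairing in the integrand is the product of the Whittaker pairings for the
$\tau_i$, and $dk$ is the probability measure.

Since $\int_0^\infty a^{\ell}e^{-4\pi a}\,d^\times a\in\pi^{-\ell}\Q^\times$, the
pairing in the integrand takes values in $\pi^{-\sum\ell_i}\Qi$ on rational
vectors. So the integrand is $\pi^{-\sum\ell_i}$ times a regular function on
${\rm O}(N)$ defined over $\Qi$. The mean value of such a function lies in $\Qi$,
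because the projection onto the constants is defined over $\Q$.

Finally, $L(1,\tau_i\times\tau_i^\vee)=\Gamma_\C(1)\Gamma_\C(\ell_i)$ lies in
$V_2^{-1}\pi^{-\ell_i}\Q^\times$ for a discrete series $\tau_i$, and it equals
$\Gamma_\R(1)=1$ for a character. Including the normalizing factors in
\eqref{E:Jacquet}, we get
\[
\<W_\phi,W_{\phi'}\>_v\in V_N\prod_{i,j}L(1,\tau_i\times\tau_j^\vee)\cdot\Qi
=V_N\,L(1,\Sigma_v,\Ad)\cdot\Qi .\qedhere
\]
\end{proof}

\begin{thm}\label{T:adjoint}
We have
\[
L(1,\Sigma,\Ad)\equiv\delta^{(N-1)(N+2)/2}\cdot p^t(\Sigma,\varepsilon)\cdot
p^b(\Sigma^\vee,(-1)^{N-1}\varepsilon).
\]
\end{thm}

\begin{proof}
Let $\varphi\in\Sigma$ and $\varphi'\in\Sigma^\vee$ have Whittaker functions
$\prod W_v$ and $\prod W_v'$. Let $S$ be a sufficiently large finite set of
places. The residue at $s=1$ of the Rankin--Selberg integral gives
\begin{equation}\label{E:Petersson}
\int_{\A_\F^\times\GL_N(\F)\backslash\GL_N(\A_\F)}\varphi(g)\varphi'(g)\,dg
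=C_S\,\delta^{(N-1)(N+2)/2}\,L^S(1,\Sigma,\Ad)\prod_{v\in S}\<W_v,W_v'\>_v ,
\end{equation}
where $C_S\in\Q^\times$ depends only on $\F$, $N$ and $S$ (see \cite{JS} and
\cite[Proposition 3.1]{Zh}). The power of $\delta$ comes from the measures of
\S\,\ref{SS:measures}. Namely, $U_N(\F)\backslash U_N(\A_\F)$ has volume
$\delta^{N(N-1)/2}$, the quotient $\F^N\backslash\A_\F^N$ has volume $\delta^N$,
and the norm one idele class group has volume
$\delta\cdot{\rm Res}_{s=1}\zeta_\F(s)$.

Now take the top degree class $[W]$ of $\Sigma$ and the bottom degree class $[W']$
of $\Sigma^\vee$, with the stated signs. Their Poincar\'e pairing is an integral
over $\mathcal S_N$. Passing from $\mathcal S_N$ to the quotient in
\eqref{E:Petersson} multiplies volumes by a rational multiple of $V_N^d$. By
\eqref{E:Petersson} and Lemma \ref{L:arch}, the pairing equals
\[
C\cdot\delta^{(N-1)(N+2)/2}\,L(1,\Sigma,\Ad)\prod_{v\in S,\ v\nmid\infty}
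\frac{\<W_v,W'_v\>_v}{L(1,\Sigma_v,\Ad)},
\]
where $C\in\Qi^\times$ is the same for all conjugates of $\Sigma$. The Poincar\'e
pairing of cuspidal classes commutes with $T_\sigma$, and the finite local factors
commute with $t_\sigma$ \cite{BR,GHL}. These factors are non-zero for suitable
vectors. This proves the relation with $\sim$. By Lemma \ref{L:basic}(1) it holds
with $\equiv$.
\end{proof}

\end{document}
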